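\documentclass[prl,twocolumn,amsfonts,amsmath]{revtex4-1}

\begin{document}

\title{Certification of a two-dimensional Fermi gas of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive upper and lower bounds on the fraction of atoms that occupy excited axial states in a tightly confined Fermi gas.
The bounds are explicit functions of the energy, Tan's contact, and density.
They hold for zero-range interactions of any strength, for any atom number, and in any state, including states far from equilibrium. In the dilute ground state they coincide.
The proof rests on showing that the square root of the one-body density matrix is a two-atom wave function whose energy does not exceed that of the gas.
\end{abstract}

\maketitle

Fermions confined to a plane pair at arbitrarily weak attraction and become superfluid without true long-range order. Ultracold atoms allow this physics to be followed from weak to strong coupling~\cite{Review}. Experiments have measured the pressure~\cite{Makhalov} and the contact~\cite{Frohlich}, observed pair condensation~\cite{Ries}, and produced uniform samples in box traps~\cite{Hueck}. Every such gas is nevertheless a three-dimensional system in a strong trap. To call it two-dimensional is to assert that the fraction $f$ of atoms outside the axial ground state is small.

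In the first realization of a 2D atomic Fermi gas, Martiyanov, Makhalov, and Turlapov~\cite{Source} supported this assertion by an estimate, $f\simeq0.2\%$. They treated the temperature in an ideal-gas model and the interaction as a perturbation of the axial motion of two atoms. They also noted that the dimensionality of a strongly interacting sample~\cite{Du} remained an open question. The usual way to control $f$, comparing the axial energy with the level spacing, does not apply: zero-range interactions make the axial kinetic energy infinite.

In this Letter, we replace the estimate by a two-sided inequality for the full many-body problem. Its inputs are three quantities accessible in experiment. It involves no expansion in the coupling, no thermometry, and no assumption about the phase of the gas.

We consider two spin states of equal mass $m$ in the potential $m\omega_z^2z^2/2$ and set $\hbar=m=\omega_z=1$. The one-body Hamiltonian is $h=k^2/2+\hat n_z$, where $\vec k$ is the in-plane momentum and $\hat n_z=0,1,\dots$ labels the axial levels. The interaction is $g\hat D$, with
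\begin{align}
\hat D&=\int d^3r\,\hat n_\uparrow(u_{\vec r})\,\hat n_\downarrow(u_{\vec r}),
\qquad u_{\vec r}=e^{-\tau h/2}\delta_{\vec r},\nonumber\\
\frac1g&=\frac1{4\pi a}-\int_\tau^\infty\frac{dt}{(4\pi t)^{3/2}}.
\label{eq:model}
\end{align}
Here $\hat n_\sigma(u)=c_\sigma^\dagger(u)c_\sigma(u)$, $a$ is the 3D scattering length, and $\sqrt\tau$ sets the range. The zero-range gas is the limit $\tau\to0$, in which $g\to0^-$ for either sign of $a$. All averages below are understood as their limits. Tan's contact is $C=g^2\langle\hat D\rangle$~\cite{Tan,WernerCastin}.

The state is arbitrary, pure or mixed, with any spin polarization. Let $2N$ be the mean atom number, and let the atoms lie within a planar region of area $A$ and any shape. The three inputs are
\begin{equation}
E_F=\frac{2\pi N}{A},\qquad
\mathcal E=\frac EN,\qquad
K=\frac{C}{4\pi\sqrt{2\pi}\,N}.
\end{equation}
The energy $E$ includes the interaction and the axial potential, is counted from the axial zero-point level, and excludes any in-plane potential.

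Two-body physics enters through the function~\cite{Petrov,Idziaszek,Review}
\begin{align}
w(b)&=\ln\frac b{E_*}+\sum_{j\ge1}c_j\ln\Big(1+\frac b{2j}\Big),
\label{eq:w}\\
c_j&=4^{-j}\binom{2j}{j},\qquad
E_*=\frac B\pi\,e^{\sqrt{2\pi}/a},\nonumber
\end{align}
where $B\simeq0.905$. The dimer binding energy solves $w(E_b)=0$. In equilibrium, $K=-\partial\mathcal E/\partial\ln E_*$ at fixed entropy, so that all inputs follow from the equation of state.

Our result is the following. Choose a sign and numbers $\delta>0$, $y\ge0$, $\lambda>0$, and $0<\theta\le1$. Define
\begin{align}
b&=\delta-2y,& m_j&=1-(1\mp\theta)4^{-j},\nonumber\\
\zeta&=(\theta^{-1}\pm1)/2,& b'&=b+2-\lambda\zeta,
\end{align}
and require that $b'>0$ and $b+2j\mp\lambda m_j>0$ for all $j\ge1$. Then every state obeys
\begin{equation}
\pm\lambda f\le\mathcal E+b+\frac{y^2}{E_F}-K\min(w_0,w_2),
\label{eq:main}
\end{equation}
where $w_2=w(b')$ and
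\begin{equation}
w_0=\ln\frac\delta{E_*}-\frac{2y}\delta
+\sum_{j\ge1}c_j\ln\Big(1+\frac{b\mp\lambda m_j}{2j}\Big).
\label{eq:w0}
\end{equation}
The upper sign bounds $f$ from above and the lower sign from below. Any admissible parameters give a valid bound, so they may be optimized after the data are taken. At finite $\tau$, the factor $\min(w_0,w_2)$ is replaced by a number that tends to it as $\tau\to0$ and depends neither on the state nor on $N$.

The proof has three steps: (i) the gas is reduced to two atoms, (ii) the observable $f$ and the Pauli principle are expressed through an operator that separates the center of mass, and (iii) the resulting two-atom problem is solved.

For step (i), we first average the state over spin exchange, complex conjugation, and the reflection $z\to-z$. This changes none of $E$, $C$, $f$, and $A$. Both spins now have the same real, reflection-symmetric one-body density matrix $\gamma$, with $0\le\gamma\le1$ and $\mathrm{Tr}\,\gamma=N$. We claim that for every real orbital $u$,
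\begin{equation}
\langle\hat n_\uparrow(u)\hat n_\downarrow(u)\rangle
\le\langle u|\gamma^{1/2}|u\rangle^2.
\label{eq:root}
\end{equation}

Take a finite-dimensional space with a real basis that contains $u$, and a real positive-definite matrix $\varphi$ on it. Let $\ell$ solve
\begin{equation}
\ell\varphi+\varphi\ell=\langle u|\varphi|u\rangle\,|u\rangle\langle u|.
\label{eq:lyap}
\end{equation}
The solution $\ell=\langle u|\varphi|u\rangle\int_0^\infty e^{-t\varphi}|u\rangle\langle u|e^{-t\varphi}dt$ is real and positive semidefinite. Put $L=\sum\ell_{ik}c_i^\dagger c_k$ and $n=\hat n(u)$. Following Lieb~\cite{Lieb}, we write a state of the two spins as a matrix $Y$ on the Fock space of one spin. The operator $\hat n_\uparrow\hat n_\downarrow-L_\uparrow-L_\downarrow$ then acts as the self-adjoint map
\begin{equation}
\mathcal M(Y)=nYn-LY-YL .
\end{equation}
Both $Y\mapsto nYn$ and $Y\mapsto e^{-tL}Ye^{-tL}$ preserve positive semidefiniteness. By the Trotter formula, so does $e^{t\mathcal M}$ for $t\ge0$.

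As a test matrix we use the positive-definite $X=\bigoplus_q\wedge^q\varphi$. This extends the choice of Goto~\cite{Goto}, who took $\varphi$ to be the free lattice resolvent. The matrix $X$ satisfies $Xc^\dagger(v)=c^\dagger(\varphi v)X$ and $c(v)X=Xc(\varphi v)$. Therefore
\begin{align}
c(u)Xc^\dagger(u)&=\langle u|\varphi|u\rangle X-c^\dagger(\varphi u)Xc(\varphi u),\nonumber\\
LX+XL&=\sum_{ik}(\ell\varphi+\varphi\ell)_{ik}\,c_i^\dagger Xc_k .
\end{align}
The first line gives $nXn\le\langle u|\varphi|u\rangle\,c^\dagger(u)Xc(u)$. By the second line and Eq.~(\ref{eq:lyap}), the right-hand side equals $LX+XL$. Thus $\mathcal M(X)\le0$, and
\[
e^{t\mathcal M}X=X+\int_0^te^{t'\mathcal M}\mathcal M(X)\,dt'\le X .
\]
Every Hermitian $Y$ lies between $-\kappa X$ and $\kappa X$ for some $\kappa$, so $e^{t\mathcal M}Y$ stays bounded. By linearity, this is true of every $Y$. Hence $\mathcal M$ has no positive eigenvalue, that is,
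\begin{equation}
\hat n_\uparrow(u)\hat n_\downarrow(u)\le L_\uparrow+L_\downarrow .
\label{eq:op}
\end{equation}

We now adapt $\varphi$ to the state. Let $\tilde\gamma$ be $\gamma$ compressed to the finite-dimensional space, and set $\varphi=(\tilde\gamma+\eta)^{1/2}$ with $\eta>0$. The average of the right-hand side of Eq.~(\ref{eq:op}) is
\[
2\,\mathrm{Tr}\,\ell\tilde\gamma\le2\,\mathrm{Tr}\,\ell\varphi^2
=\mathrm{Tr}\,\varphi(\ell\varphi+\varphi\ell)=\langle u|\varphi|u\rangle^2 .
\]
Let $\eta\to0$ and let the space grow to the full one-body space. The square root is strongly continuous on bounded positive operators, so Eq.~(\ref{eq:root}) follows. It is an equality for a spin-balanced Fermi sea and for a single pair with a positive-semidefinite wave-function kernel.

We read the real symmetric kernel $s(\vec r_1,\vec r_2)$ of $\gamma^{1/2}$ as a wave function of two atoms. Its squared norm is $N$. For any one-body observable $O$, we have $\langle s|O_1|s\rangle=\langle s|O_2|s\rangle=\mathrm{Tr}\,O\gamma$. Equation~(\ref{eq:root}) gives
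\begin{equation}
\langle\hat D\rangle\le D[s]\equiv\int d^3r\,|\langle u_{\vec r}\otimes u_{\vec r}|s\rangle|^2 .
\label{eq:D}
\end{equation}
Since $g<0$, the pair $s/\sqrt N$ has the same axial populations as the gas and an energy of at most $\mathcal E$.

This reduction is optimal when no information on the density is used. Fix real $\alpha$ and $\beta$, and take $\tau$ so small that $g+\alpha g^2<0$. By Eq.~(\ref{eq:D}), $\mathcal E+\alpha C/N+\beta f$ is never below its infimum over two-atom states. Widely separated copies of one pair approach that infimum. The best linear criteria are therefore the same for every number of pairs.

For step (ii), we pass to the total and relative in-plane momenta $\vec Q$ and $\vec p$, and to the center-of-mass and relative axial quantum numbers $\nu$ and $n$. Then
\[
h_1+h_2=Q^2/4+p^2+\nu+n .
\]
Reflection symmetry restricts $s$ to even $\nu+n$, and we work in this subspace from now on. Let $P$ project one atom onto its axial ground state. Then $Nf=\langle s|M|s\rangle$, with $M=1-(P_1+P_2)/2$.

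The operator $M$ conserves $\nu+n$ and vanishes at $\nu=n=0$. On the shell $\nu+n=2j\ge2$, it equals $1-R/2$, where $R$ projects onto the two states in which one atom carries all $2j$ quanta. Split a vector of this shell into a part $v$ with $\nu=0$ and a remainder $v'$. In $v$ the quanta are shared binomially between the atoms, so $\|Rv\|^2=2\cdot4^{-j}\|v\|^2$. For the cross term we use
\[
2|\langle Rv|Rv'\rangle|\le\theta\|Rv\|^2+\theta^{-1}\|Rv'\|^2 .
\]
Together with $\|Rv'\|\le\|v'\|$, this gives
\begin{equation}
\pm M\le U\equiv\pm\sum_{j\ge1}m_j\mathcal P_j+\zeta\,\mathcal P_\perp ,
\label{eq:U}
\end{equation}
where $\mathcal P_j$ projects onto $\nu=0$, $n=2j$, and $\mathcal P_\perp$ onto $\nu\ge1$.

The density enters through the Pauli principle, in the manner of Li and Yau~\cite{LiYau}. A plane wave in the axial ground state, restricted to the occupied region, has squared norm $A$. Since $\gamma\le1$, its occupation is at most $A$. For $W(k)=\max(y-k^2/2,0)$, this yields
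\begin{equation}
\langle s|(W_1+W_2)P_1P_2|s\rangle
\le2A\!\int\!\frac{d^2k}{(2\pi)^2}W=\frac{Ny^2}{E_F}.
\label{eq:pauli}
\end{equation}
We combine these pieces in the two-atom operator
\begin{equation}
T=h_1+h_2+b+(W_1+W_2)P_1P_2-\lambda U .
\end{equation}
It is diagonal in $\vec Q,\vec p,\nu,n$. The conditions on the parameters make it strictly positive. Equations~(\ref{eq:U}) and~(\ref{eq:pauli}) give
\begin{equation}
\langle s|T|s\rangle+g\langle\hat D\rangle
\le N\Big(\mathcal E+b+\frac{y^2}{E_F}\mp\lambda f\Big).
\label{eq:T}
\end{equation}

For step (iii), note that the interaction conserves $\vec Q$ and $\nu$ and acts only on $n=2j$. The squared relative oscillator function at the origin is $c_j/\sqrt{2\pi}$, with $c_0=1$. The Cauchy--Schwarz inequality at fixed $\vec Q$ and $\nu$ gives $D[s]\le\bar\Pi\langle s|T|s\rangle$, where $\bar\Pi$ is the supremum over $\vec Q$ and even $\nu$ of
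\begin{equation}
\Pi_\nu(Q)=\sum_{j\ge0}\frac{c_j}{\sqrt{2\pi}}\int\!\frac{d^2p}{(2\pi)^2}
\frac{e^{-\tau(Q^2/4+p^2+\nu+2j)}}{T(\vec Q,\vec p,\nu,2j)} .
\end{equation}
All terms except $\nu=j=0$ decrease with $Q$, and for $\nu\ge2$ they also decrease with $\nu$. In the remaining term, $T=d(k_1)+d(k_2)$ with $d(k)=\delta/2+\max(k^2/2-y,0)$. Using $T\ge2\sqrt{d(k_1)d(k_2)}$ and the Cauchy--Schwarz inequality in $\vec p$, we see that this term, too, is largest at $Q=0$. Hence $\bar\Pi=\max[\Pi_0(0),\Pi_2(0)]$. With Eq.~(\ref{eq:D}),
\begin{equation}
\langle s|T|s\rangle+g\langle\hat D\rangle
\ge\Big(\frac1{\bar\Pi}+g\Big)\langle\hat D\rangle
=C\,\frac{g^{-1}+\bar\Pi}{g\bar\Pi}.
\label{eq:BS}
\end{equation}

It remains to take $\tau\to0$. Consider first the sum with $\nu=Q=0$ and plain denominators $p^2+2j+b_0$, where $b_0>0$. Since $\sum_jc_je^{-2jt}=(1-e^{-2t})^{-1/2}$, it equals
\[
\Pi(b_0)=e^{\tau b_0}\int_\tau^\infty\frac{e^{-b_0t}\,dt}{(4\pi t)^{3/2}}
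\sqrt{\frac{2t}{1-e^{-2t}}} .
\]
Its $\tau^{-1/2}$ divergence cancels that of $g^{-1}$ in Eq.~(\ref{eq:model}), leaving
\begin{equation}
-4\pi\sqrt{2\pi}\,\big[g^{-1}+\Pi(b_0)\big]\to w(b_0).
\label{eq:limit}
\end{equation}
Indeed, the limit has derivative $\sum_{j\ge0}c_j/(b_0+2j)$, in agreement with Eq.~(\ref{eq:w}), and its integration constant defines $B$. Because $\Pi_2(0)=e^{-2\tau}\Pi(b')$, the corresponding limit for $\Pi_2(0)$ is $w_2$.

The sum $\Pi_0(0)$ differs from $\Pi(b_0)$ only in its denominators. For $j\ge1$, the change adds
\[
c_j\ln\frac{2j+b\mp\lambda m_j}{2j+b_0}
\]
to the limit~(\ref{eq:limit}). These terms are dominated by a constant times $j^{-3/2}$, uniformly in $\tau$. For $j=0$, the denominator is $\delta+\max(p^2-2y,0)$, which replaces $\ln b_0$ by $\ln\delta-2y/\delta$. The result is $w_0$. Finally, $g\bar\Pi\to-1$, so the right-hand side of Eq.~(\ref{eq:BS}) tends to $NK\min(w_0,w_2)$. Comparison with Eq.~(\ref{eq:T}) proves Eq.~(\ref{eq:main}).

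The area was used only in Eq.~(\ref{eq:pauli}). For a cloud in an arbitrary in-plane trap, Eq.~(\ref{eq:main}) therefore holds with $y^2/E_F$ replaced by the average of $2W(k)$ over the momentum distribution. At $y=0$, only $\mathcal E$ and $K$ are needed.

The two bounds meet in the dilute gas, at every scattering length. Set $y=0$ and let $\lambda\to0$ at $\theta=1$. Equation~(\ref{eq:main}) becomes $Kw(b)\le\mathcal E+b$ for all $b>0$. In particular, $\rho^2\equiv\mathcal E+E_b\ge0$. For small $\rho$, the choices $b=E_b\pm\rho$ give $K=1/w'(E_b)+O(\rho)$.

Next take $b=E_b$ and $\theta=\lambda=\rho$. Then $w_2\ge w(E_b+1)>0$, whereas $w_0=O(\rho)$, so the minimum is $w_0$. Expanding its logarithms for both signs, we obtain
\begin{equation}
f=\frac{\sum_{j\ge1}c_j(1-4^{-j})/(E_b+2j)}{\sum_{j\ge0}c_j/(E_b+2j)}
+O\big(\sqrt{\mathcal E+E_b}\big).
\label{eq:dilute}
\end{equation}
The constant in the error depends only on $a$. The leading term is the excited fraction of an isolated dimer, which is $\simeq12.5\%$ on resonance, where $E_b\simeq0.244$. In the balanced ground state, $\mathcal E\to-E_b$ as the density vanishes, because each dimer can be placed in a large cell of its own. Equation~(\ref{eq:dilute}) then holds uniformly in the atom number.

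The bounds are also informative in a degenerate Fermi gas. Consider a uniform, balanced gas with the scattering length and trap-averaged density of Ref.~\cite{Source}. In our units, $a=-0.3805$, $E_*=3.97\times10^{-4}$, and $E_F=0.45$. The ground state of a large box has $\mathcal E\le E_F$, since the attraction lowers the energy of the ideal Fermi sea. The choice $(\delta,y,\lambda,\theta)=(0.17,0.37,1.08,1)$ makes both $w_0$ and $w_2$ positive. Since $K\ge0$, it gives $f<18\%$ with no further input.

Knowledge of $\mathcal E$ and $K$ tightens this considerably. The contact was not measured in Ref.~\cite{Source}, so for illustration we take both inputs from the weak-coupling expansion~\cite{Bloom,Review}
\[
\mathcal E\simeq E_F\big[1-\Lambda^{-1}+(\tfrac34-\ln2)\Lambda^{-2}\big].
\]
Here $2\Lambda=\ln(2E_F/E_*)-(E_F/2)\ln2$, where the last term is the confinement-induced range correction~\cite{Hu} at the mean collision energy. This gives $\mathcal E=0.333$ and $K=0.0152$.

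Choose $\delta=0.12$, $y=0.39$, and $\theta=1$, so that $\mathcal E+b+y^2/E_F=0.011$. The upper sign with $\lambda=1.2$ gives $w_0=-3.05$. The lower sign with $\lambda=20$ gives $w_0=5.52$. In both cases $w_0<w_2$, and
\begin{equation}
0.36\%\le f\le4.8\% .
\label{eq:numbers}
\end{equation}
Adding the ideal-gas thermal energy at 18~nK raises $\mathcal E$ by $0.033$. With $\lambda=35$ in the lower bound, the interval becomes $0.24\%\le f\le7.6\%$.

These two intervals rely on estimated inputs and refer to a uniform gas, so they are not a proof about the trapped clouds of Ref.~\cite{Source}. They support the conclusion that those clouds were two-dimensional, and they indicate that $0.2\%$ was an underestimate. That figure omits virtual collisions that also give the atoms an in-plane recoil.

Axial excitation by strong interactions was calculated for a single dimer by Kestner and Duan~\cite{Kestner}. Equation~(\ref{eq:dilute}) gives their two-body picture a many-body error bound. At finite density, the problem has been treated in mean-field theory~\cite{Fischer} and for a gas of tightly bound dimers~\cite{Dimers}. Dyke \textit{et al.}~\cite{Dyke} located the edge of the 2D regime from a kink in the expanded cloud width, which signals excitations without measuring $f$. Rigorous occupation-number bounds exist for lattice fermions~\cite{Lapa}, but they are informative only when the on-site interaction is small on the relevant energy scale, and this fails in the zero-range limit. To our knowledge, no controlled many-body bound on $f$ has been published for this limit.

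The closest work in method is that of Goto~\cite{Goto}. It uses spin-reflection positivity~\cite{Lieb} and a paired test matrix to prove stability of the zero-range gas in free space, and the inequality $\mathcal M(X)\le0$ above adapts its central calculation. The new step is to choose the test matrix from the state itself. This gives Eq.~(\ref{eq:root}) and turns a bound on the ground-state energy into a two-sided constraint on an observable. The square root of $\gamma$ is also familiar from M\"uller's approximate functional for Coulomb systems~\cite{Muller}.

The method has limits. It requires equal masses, and at finite density the two bounds do not coincide. It constrains the total excited population without dividing it into thermal and virtual parts, and it says nothing about tunneling between wells. For strongly interacting samples such as those of Ref.~\cite{Du}, it supplies a test that needs measured values of the inputs; we have not applied it to those data.

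In conclusion, the energy, contact, and density of a confined Fermi gas bound its axial excitation from both sides, at any interaction strength and in any state. The degree to which the gas is two-dimensional can thus be certified from the same measurements that determine its equation of state.

\end{document}
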